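# Indecomposable Fourier quasicrystals from multigrids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Fourier quasicrystal with unit masses is known to be a finite union of almost periodically perturbed lattices if it lies on the line or is uniformly discrete. We show that this fails in general, in every dimension $d\ge 2$. Our examples consist of one point from each cell of a multigrid, a superposition of finitely many periodic families of hyperplanes. We prove a summation formula for these sets. For rationally independent grid vectors we determine exactly when they are finite unions of uniformly discrete almost periodic sets: the answer depends only on the rank of the group generated by the signed circuits of the vectors. The simplest example is a planar Fourier quasicrystal with eightfold symmetry which has no Bohr almost periodic subset other than itself and the empty set.

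## 1. Statement of the problem

### 1.1 Terminology

A *multiset* in $\mathbb R^d$ is a measure $\nu=\sum_{\lambda\in\Lambda}a_\lambda\delta_\lambda$, where $\Lambda$ is locally finite and the $a_\lambda$ are positive integers. We identify a locally finite set with its counting measure. A set is *uniformly discrete* if it is $r$-separated for some $r>0$. A multiset $\nu$ is *almost periodic* if
$$A_f(x)=\int f(y-x)\,d\nu(y)$$
is almost periodic in the sense of Bohr for every $f\in C_c(\mathbb R^d)$.

The basic examples are the *almost periodic perturbations of a lattice*,
$$\sum_{\ell\in\mathcal L}\delta_{\ell+\varphi(\ell)},$$
where $\mathcal L$ is a full-rank lattice and $\varphi:\mathcal L\to\mathbb R^d$ is almost periodic. Following Lawton [10], we call a multiset *decomposable* if it is a finite sum of uniformly discrete almost periodic sets. Perturbed lattices are decomposable, as one sees by splitting $\mathcal L$ into cosets of $N\mathcal L$ for large $N$; see [10, §1.1].

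A tempered measure $\mu$ is *crystalline* if $\mu$ and $\widehat\mu$ are both sums of point masses on locally finite sets. It is a *Fourier quasicrystal* if, in addition, $|\mu|$ and $|\widehat\mu|$ are tempered.

### 1.2 Aims and results

Non-periodic Fourier quasicrystals with unit masses were constructed on the line by Kurasov and Sarnak [8]. Higher-dimensional constructions are due to Meyer [13], Lawton and Tsikh [11], and Alon, Kummer, Kurasov and Vinzant [2].

In two general situations such sets are built from perturbed lattices. On the line, every almost periodic multiset is an almost periodic perturbation of an arithmetic progression [5]. In any dimension, a uniformly discrete crystalline set is a finite union of perturbed lattices, by the work of Lawton [9] and of Alon and Kummer [1].

Lawton [10] recently constructed an indecomposable almost periodic multiset in the plane, but he also proved that it is not crystalline. This leaves the following question.

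> *Is every Fourier quasicrystal with positive integer masses decomposable?*

We show that the answer is no for all $d\ge2$. In the plane, consider
$$T(x,y)=\cos(\pi x)\,\cos(\pi y)\,\cos\frac{\pi(x+y)}{\sqrt2}\,\cos\frac{\pi(x-y)}{\sqrt2}. \tag{1.1}$$
The critical points of $T$ at which $T\neq0$ form a Fourier quasicrystal with unit masses. This set is not uniformly discrete, and it has no non-empty proper almost periodic subset at all (Example 6.3).

The zero set of $T$ is a multigrid in the sense of de Bruijn [4], and our set contains one point, the *centre*, from each of its cells. We work with general multigrids throughout.

We first prove that the centres form a Fourier quasicrystal (Theorem 3.3). We then attach to the grid vectors $u_1,\dots,u_m\in\mathbb R^d$ a group $\Gamma\subset\mathbb Z^m$. If the vectors are rationally independent, every almost periodic subset is a union of $\Gamma$-classes of centres (Theorem 4.4), and the set of centres is decomposable exactly when $\Gamma$ has rank $m-d$ (Theorem 5.1). Section 6 gives examples in all dimensions.

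Several ideas come from earlier work.

- The use of monodromy to prove indecomposability is Lawton's [10].
- Theorem 3.3 is an instance of the principle behind [2, 8, 11], that real-rootedness forces a discrete spectrum. Our variety is the Cayley transform of a linear space, and is closely related to the reciprocal linear spaces of [7]. We give a direct proof because the variety is singular and we need continuity in the phases.
- Taking one critical point in each cell of an arrangement goes back to Varchenko [16].
- The group $\Gamma$ is the flow lattice of an oriented matroid [6], and the tiling in Section 5.2 is of the kind studied by McMullen [12].

The main new results are Theorems 4.4 and 5.1 and the counterexamples they yield.

## 2. Notation for multigrids

We write $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\int f(x)e(-\langle\xi,x\rangle)\,dx$. The standard basis of $\mathbb R^m$ is $\mathbf e_1,\dots,\mathbf e_m$, and $\mathbf 1=(1,\dots,1)$. For a matrix $M$, we let $M_J$ be the submatrix with rows in $J$.

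Fix non-zero vectors $u_1,\dots,u_m$ spanning $\mathbb R^d$, with $m>d$. Let $U$ be the $m\times d$ matrix with these rows, and put
$$V=\Big\{w\in\mathbb R^m:\ \sum_j w_ju_j=0\Big\}=(U\mathbb R^d)^\perp .$$
Let $\Pi$ be the orthogonal projection onto $V$, and let $Q$ be a matrix whose columns form an orthonormal basis of $V$. With $\Delta=\det(U^TU)^{1/2}$, the identity for complementary minors of an orthogonal matrix gives
$$\Delta\,|\det Q_J|=|\det U_{J^c}|\qquad(|J|=m-d). \tag{2.1}$$

A *circuit* is a non-zero $v\in V$ of minimal support. It is determined by its support up to a scalar. Its sign vector $\operatorname{sgn}v\in\{0,\pm1\}^m$ is a *signed circuit*. We let $\Gamma\subset\mathbb Z^m$ be the group generated by all signed circuits.

A set $I$ of $d$ indices is a *basis* if $\det U_I\ne0$. For each $j\notin I$ there is then a circuit with $v_j\neq0$ supported in $I\cup\{j\}$. Hence
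$$\text{the restriction map }\Gamma\to\mathbb Z^{I^c}\text{ is onto for every basis }I. \tag{2.2}$$
In particular $\operatorname{rank}\Gamma\ge m-d$.

We use two standard facts from linear algebra.

- **Gordan's alternative.** Given signs $\sigma_j$, $j\in J$, exactly one of the following exists: a point $x$ with $\sigma_j\langle u_j,x\rangle>0$ for all $j\in J$, or a non-zero $v\in V$ supported in $J$ with $\sigma_jv_j\ge0$ for all $j\in J$.
- **Conformal decomposition** [14]. Every vector $h$ in a subspace of $\mathbb R^m$ is a sum of minimal-support vectors of that subspace, whose non-zero entries have the same signs as the corresponding entries of $h$.

The *multigrid* with phase $\gamma\in\mathbb R^m$ consists of the hyperplanes $(Ux+\gamma)_j\in\mathbb Z$. Its *cells* are
$$C_n(\gamma)=\{x:\ Ux+\gamma\in n+(0,1)^m\},\qquad n\in\mathbb Z^m .$$
The cell $C_n(\gamma)$ is non-empty exactly when $\gamma$ lies in the open convex set
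$$\Omega_n=n+(0,1)^m+U\mathbb R^d .$$

On a non-empty cell, the function $-\sum_j\log|\sin\pi(Ux+\gamma)_j|$ has positive definite Hessian and tends to infinity at the boundary. It therefore has a unique critical point $\lambda_n(\gamma)$, the *centre*, which depends smoothly on $\gamma\in\Omega_n$. The centre is characterized by
$$\cot\pi\big(U\lambda_n(\gamma)+\gamma\big)\in V, \tag{2.3}$$
with the cotangent applied in each coordinate. Clearly
$$\lambda_n(\gamma)=\lambda_0(\gamma-n),\qquad \lambda_n(\gamma+Uy)=\lambda_n(\gamma)-y. \tag{2.4}$$
We write $\Lambda(\gamma)$ for the set of all centres.

Put $\theta(w)_j=\pi^{-1}\operatorname{arccot}w_j\in(0,1)$. By (2.3), the map $(w,x)\mapsto\theta(w)-Ux$ is a diffeomorphism from $V\times\mathbb R^d$ onto $\Omega_0$, and
$$\lambda_0\big(\theta(w)-Ux\big)=x. \tag{2.5}$$

A phase $\gamma$ is *regular* if, at every point $x$, the vectors $u_j$ with $(Ux+\gamma)_j\in\mathbb Z$ are linearly independent. The other phases lie in countably many hyperplanes, so almost every phase is regular.

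**Lemma 2.1.** *If $\gamma$ is regular and $\gamma\in\overline{\Omega_n}$, then $\gamma\in\Omega_n$.*

*Proof.* There is an $x$ with $Ux+\gamma\in n+[0,1]^m$. The vectors $u_j$ belonging to the integer coordinates are independent. So a small change of $x$ moves all these coordinates into the open intervals. $\square$

The number of cells meeting a unit ball is bounded in terms of $U$ alone, and all multisets below obey this bound on their local mass. On this class the vague topology is metrizable. Vague limits of multisets are multisets, and limits of $r$-separated sets are $r$-separated sets. If $\nu_i\to\nu$ and $K$ is a closed ball with $\nu(\partial K)=0$, then $\nu_i(K)=\nu(K)$ for large $i$.

## 3. Fourier analysis of the centres

### 3.1 Averaging over the phases

For $f\in C_c^\infty(\mathbb R^d)$ define
$$S_f(\gamma)=\sum_{n:\ \gamma\in\Omega_n}f(\lambda_n(\gamma)).$$
This function is bounded, measurable and $\mathbb Z^m$-periodic.

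**Lemma 3.1.** *The Fourier coefficients of $S_f$ are $c(k)\,\widehat f(-U^Tk)$, $k\in\mathbb Z^m$, where*
$$c(k)=\Delta\sum_{|J|=m-d}(\det Q_J)^2\int_V\ \prod_{j=1}^m\Big(\frac{w_j-i}{w_j+i}\Big)^{k_j}\prod_{j\in J}\frac1{\pi(1+w_j^2)}\,dw. \tag{3.1}$$
*Moreover $|c(k)|\le c(0)=\sum_{|I|=d}|\det U_I|$.*

*Proof.* By (2.4), the $k$-th coefficient equals
$$\int_{\Omega_0}f(\lambda_0(\gamma))\,e(-\langle k,\gamma\rangle)\,d\gamma .$$
Substitute $\gamma=\theta(w)-Ux$. The derivative of this map is $-[\,DQ\ \ U\,]$, where $D$ is the diagonal matrix with entries $1/(\pi(1+w_j^2))$. Since $Q^TU=0$, its determinant has absolute value $\Delta\det(Q^TDQ)$. By the Cauchy–Binet formula this is
$$\Delta\sum_J(\det Q_J)^2\prod_{j\in J}\frac1{\pi(1+w_j^2)} .$$
Now (2.5) and the identity $e(-\theta(w)_j)=(w_j-i)/(w_j+i)$ give the formula.

If $\det Q_J\ne0$, then $(w_j)_{j\in J}$ are coordinates on $V$. The absolute value of the $J$-th term therefore integrates to $\Delta|\det Q_J|$, which is $|\det U_{J^c}|$ by (2.1). $\square$

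**Lemma 3.2.** *There is a $\kappa>0$ such that $|U^Tk|\ge\kappa|k|$ whenever $c(k)\ne0$.*

*Proof.* Suppose first that there is a non-zero $v\in V$ with $k_jv_j>0$ whenever $v_j\ne0$. Fix $J$ with $\det Q_J\neq0$, and restrict the $J$-th integrand in (3.1) to a line $w+\tau v$. We obtain a rational function of $\tau$.

The factors with $v_j=0$ are constant. If $v_j>0$, then $k_j\ge1$, and the $j$-th factor can have a pole only where $w_j+\tau v_j=-i$. If $v_j<0$, then $k_j\le-1$, and it can have a pole only where $w_j+\tau v_j=i$. In both cases $\operatorname{Im}\tau<0$.

Since $\det Q_J\ne0$, some $j\in J$ has $v_j\neq0$, so the function is $O(|\tau|^{-2})$ at infinity. Its integral over $\mathbb R$ vanishes by Cauchy's theorem. By Fubini's theorem, $c(k)=0$.

Hence, if $c(k)\ne0$, Gordan's alternative provides a unit vector $x$ with $\operatorname{sgn}(k_j)\langle u_j,x\rangle>0$ on the support of $k$. We can choose $x$ depending only on $\operatorname{sgn}k$, which takes finitely many values. Then
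$$|U^Tk|\ge\sum_jk_j\langle u_j,x\rangle\ge\kappa|k|. \qquad\square$$

### 3.2 The summation formula

**Theorem 3.3.** *There is a vaguely continuous, $\mathbb Z^m$-periodic family of multisets $(\mu_\gamma)_{\gamma\in\mathbb R^m}$ such that $\mu_\gamma=\Lambda(\gamma)$ for every regular $\gamma$. Each $\mu_\gamma$ is an almost periodic Fourier quasicrystal, with*
$$\widehat{\mu_\gamma}=\sum_{k\in\mathbb Z^m}c(k)\,e(\langle k,\gamma\rangle)\,\delta_{U^Tk}. \tag{3.2}$$
*If $\gamma\in\Omega_n$, the restriction of $\mu_\gamma$ to $C_n(\gamma)$ is $\delta_{\lambda_n(\gamma)}$.*

*Proof.* Let $f\in C_c^\infty$. By Lemmas 3.1 and 3.2, the series
$$\sum_kc(k)\,e(\langle k,\gamma\rangle)\,\widehat f(-U^Tk) \tag{3.3}$$
converges absolutely, and its sum is a continuous function equal to $S_f$ almost everywhere.

Near a given phase, only finitely many $n$ contribute to $S_f$. If the phase is regular, Lemma 2.1 shows that each of these terms is either smooth or absent in a neighbourhood. Thus $S_f$ is continuous at every regular phase, and it equals (3.3) there.

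Consequently $\Lambda(\gamma')$ converges vaguely as $\gamma'\to\gamma$ through regular phases, for every $\gamma$. The limit $\mu_\gamma$ is a multiset, and $\int f\,d\mu_\gamma$ is given by (3.3). This proves continuity, periodicity and (3.2).

By Lemma 3.2, a ball of radius $R\ge1$ about the origin contains $U^Tk$ for only $O(R^m)$ vectors $k$ with $c(k)\ne0$. Since $c$ is bounded, $\mu_\gamma$ is a Fourier quasicrystal.

By (2.4) and continuity,
$$\int f(y-x)\,d\mu_\gamma(y)=\int f\,d\mu_{\gamma+Ux}\qquad(f\in C_c). \tag{3.4}$$
The right side is a continuous periodic function evaluated at $\gamma+Ux$, so it is almost periodic in $x$.

Finally, a compact subset of $C_n(\gamma)$ lies in $C_n(\gamma')$ for all $\gamma'$ near $\gamma$. This gives the last assertion. $\square$

## 4. Almost periodic subsets

In this section the vectors $u_1,\dots,u_m$ are linearly independent over $\mathbb Q$. We fix a regular phase $\gamma_0$ and an almost periodic subset $\nu\subset\Lambda(\gamma_0)$. Nothing is assumed about the frequencies of $\nu$.

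### 4.1 Varying the phases

The first step is to carry $\nu$ along when the phase moves.

**Lemma 4.1.** *There is a family of multisets $(\nu_\gamma)_{\gamma\in\mathbb R^m}$ with the following properties.*

*(a) $\nu_{\gamma_0}=\nu$, and $\nu_\gamma\le\mu_\gamma$ for all $\gamma$.*

*(b) Each $\nu_\gamma$ is a vague limit of translates of $\nu$.*

*(c) For every $f\in C_c$ and every $\gamma$,*
$$\sup_x\Big|\int f(y-x)\,d(\nu_{\gamma'}-\nu_\gamma)(y)\Big|\to0\qquad\text{as }\gamma'\to\gamma .$$

*Proof.* Let $G$ be the Bohr compactification of $\mathbb R^d$, written additively. It is the group of all characters of the discrete group $\mathbb R^d$, and $x\in\mathbb R^d$ corresponds to $\xi\mapsto e(\langle\xi,x\rangle)$.

Each function $A_f$ associated with $\nu$ extends continuously to $G$. For $\chi\in G$, the map $f\mapsto A_f(\chi)$ is a positive linear functional, hence a measure $\nu^\chi$. It is a vague limit of translates of $\nu$, so it is a multiset. By continuity in $\chi$,
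$$\int f(y-x)\,d\nu^\chi(y)=A_f(\chi+x). \tag{4.1}$$

Define a continuous homomorphism $p:G\to\mathbb R^m/\mathbb Z^m$ by $e(p(\chi)_j)=\chi(u_j)$, so that $p(x)=Ux$ modulo $\mathbb Z^m$. By (3.4), the inequality
$$\nu^\chi\le\mu_{\gamma_0+p(\chi)}$$
holds for $\chi\in\mathbb R^d$. By density it holds on all of $G$.

Rational independence allows us to choose a $\mathbb Q$-linear map $\Phi:\mathbb R^d\to\mathbb R^m$ with $\Phi(u_j)=\mathbf e_j$. Define $\iota:\mathbb R^m\to G$ by
$$\iota(t)(\xi)=e(\langle t,\Phi(\xi)\rangle).$$
This is a continuous homomorphism, and $p(\iota(t))=t$ modulo $\mathbb Z^m$.

Put $\nu_\gamma=\nu^{\iota(\gamma-\gamma_0)}$. Then (a) and (b) hold. Property (c) follows from (4.1) and the uniform continuity of $A_f$ on $G$. $\square$

The family $(\nu_\gamma)$ need not be periodic in $\gamma$.

**Lemma 4.2.** *For each $n\in\mathbb Z^m$ there is an $\varepsilon_n\in\{0,1\}$ such that $\nu_\gamma(\{\lambda_n(\gamma)\})=\varepsilon_n$ for all $\gamma\in\Omega_n$.*

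*Proof.* Let $\gamma\in\Omega_n$, and let $K\subset C_n(\gamma)$ be a closed ball centred at $\lambda_n(\gamma)$. For $\gamma'$ near $\gamma$ we have $\lambda_n(\gamma')\in K\subset C_n(\gamma')$. By Theorem 3.3 and Lemma 4.1(a),
$$\nu_{\gamma'}(K)=\nu_{\gamma'}(\{\lambda_n(\gamma')\})\in\{0,1\},$$
and $\nu_\gamma(\partial K)=0$. So this value is locally constant, and $\Omega_n$ is connected. $\square$

### 4.2 Collapsing cells

As the phase varies, a cell can collapse and another can appear in its place. The next lemma shows that $\nu$ cannot distinguish the two.

**Lemma 4.3.** *Let $s$ be a signed circuit, let $n\in\mathbb Z^m$, and put $\gamma^*=n+\frac12(\mathbf 1-s)$. Then*
$$\varepsilon_n=\nu_{\gamma^*}(\{0\})=\varepsilon_{n-s}.$$
*Moreover, $(\gamma^*,0)$ lies in the closures of the graphs of both $\lambda_n$ and $\lambda_{n-s}$.*

*Proof.* Let $v$ be a circuit with $\operatorname{sgn}v=s$, and let $C$ be its support. Put
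$$\gamma^+(\tau)=n+\theta(\tau v),\qquad\gamma^-(\tau)=n-s+\theta(-\tau v).$$
Both paths tend to $\gamma^*$ as $\tau\to\infty$. By (2.4) and (2.5),
$$\lambda_n(\gamma^+(\tau))=0=\lambda_{n-s}(\gamma^-(\tau)).$$
This proves the last assertion.

We claim that there is an open ball $B$ about $0$ such that $\mu_\gamma(B)\le1$ for all $\gamma$ near $\gamma^*$. Since $B$ is open, it suffices to treat regular $\gamma$.

The coordinate $\gamma_j^*$ is an integer exactly when $j\in C$. So, for $B$ small and $\gamma$ near $\gamma^*$, a cell meeting $B$ is determined by the signs $\sigma_j$ of $(Ux+\gamma-\gamma^*)_j$, $j\in C$.

Suppose that $\sigma\ne\pm s|_C$. The only vectors of $V$ supported in $C$ are the multiples of $v$. By Gordan's alternative, the cell in question is non-empty already at the phase $\gamma^*$. Its centre there is not $0$, since $0$ lies on the grid. After shrinking $B$ and the neighbourhood of $\gamma^*$, the centres of these finitely many cells stay outside $B$.

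It remains to consider $\sigma=\pm s|_C$. We have
$$\langle v,Ux+\gamma-\gamma^*\rangle=\langle v,\gamma-\gamma^*\rangle ,$$
and the right side does not depend on $x$. It is positive if the first of these two cells is non-empty, and negative if the second is. So at most one of them is non-empty, which proves the claim.

For large $\tau$, the measures $\mu_{\gamma^\pm(\tau)}$ therefore restrict to $\delta_0$ on $B$. By Lemma 4.2, the restrictions of $\nu_{\gamma^+(\tau)}$ and $\nu_{\gamma^-(\tau)}$ to $B$ are $\varepsilon_n\delta_0$ and $\varepsilon_{n-s}\delta_0$. Both converge to the restriction of $\nu_{\gamma^*}$. $\square$

**Theorem 4.4.** *Suppose that $u_1,\dots,u_m$ are rationally independent and $\gamma_0$ is regular. Every almost periodic subset of $\Lambda(\gamma_0)$ is a union of classes*
$$\{\lambda_n(\gamma_0):\ n\in n_0+\Gamma,\ \gamma_0\in\Omega_n\},\qquad n_0\in\mathbb Z^m .$$
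*In particular, if $\Gamma=\mathbb Z^m$, the only almost periodic subsets of $\Lambda(\gamma_0)$ are $\varnothing$ and $\Lambda(\gamma_0)$.*

*Proof.* The subset consists of the centres $\lambda_n(\gamma_0)$ with $\varepsilon_n=1$. By Lemma 4.3, $\varepsilon_n$ depends only on $n+\Gamma$. $\square$

## 5. Characterizing decomposability

**Theorem 5.1.** *Suppose that $u_1,\dots,u_m$ are rationally independent and $\gamma_0$ is regular. Then the following are equivalent:*

*(i) $\Lambda(\gamma_0)$ is an almost periodic perturbation of a lattice;*

*(ii) $\Lambda(\gamma_0)$ is decomposable;*

*(iii) $\Lambda(\gamma_0)$ contains a non-empty, uniformly discrete, almost periodic subset;*

*(iv) $\operatorname{rank}\Gamma=m-d$.*

The implication (i)$\Rightarrow$(ii) was recalled in Section 1.1, and (ii)$\Rightarrow$(iii) is immediate. We prove the remaining two in turn.

### 5.1 Necessity of the rank condition

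*Proof of (iii)$\Rightarrow$(iv).* Let $\nu$ be such a subset, and suppose it is $r$-separated. By Lemma 4.1(b), every $\nu_\gamma$ is an $r$-separated set. Put
$$E=\{(\gamma,x):\ x\in\nu_\gamma\}\subset\mathbb R^m\times\mathbb R^d .$$

Let $0<\delta\le r/4$. Apply Lemma 4.1(c) to a function $f\ge0$ with $f(0)=1$ that is supported in the open ball $B(0,\delta)$. We find that, for $\gamma'$ near $\gamma$, each point of $\nu_\gamma$ is within $\delta$ of exactly one point of $\nu_{\gamma'}$, and conversely.

Thus, over a neighbourhood of $\gamma$, the set $E$ is a union of graphs, one with values in $B(x,r/4)$ for each $x\in\nu_\gamma$. These graphs are continuous because $\delta$ is arbitrary, and the balls are disjoint. So $E\to\mathbb R^m$ is a covering map. Since $\mathbb R^m$ is simply connected, each component of $E$ contains exactly one point over each phase.

Choose $n$ with $\varepsilon_n=1$. For every $g\in\Gamma$, the graph of $\lambda_{n+g}$ is a connected subset of $E$. By Lemma 4.3, two such graphs have a common limit point in $E$ when their indices differ by a signed circuit. Hence they all lie in one component.

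Different cells have different centres, so the sets $\Omega_{n+g}$, $g\in\Gamma$, are pairwise disjoint. Equivalently, the translates of the open set $\Pi((0,1)^m)\subset V$ by the vectors $\Pi g$ are pairwise disjoint. Therefore $\Pi$ maps $\Gamma$ injectively onto a discrete subgroup of $V$, and $\operatorname{rank}\Gamma\le m-d$. The reverse inequality follows from (2.2). $\square$

### 5.2 Sufficiency of the rank condition

*Proof of (iv)$\Rightarrow$(i).* Let $V'$ be the real span of $\Gamma$. For every basis $I$, the map in (2.2) is now bijective, and so is the restriction $V'\to\mathbb R^{I^c}$.

Hence no non-zero vector of $V'$ is supported in a basis, and the support of such a vector contains that of a signed circuit. It follows that the minimal-support vectors of $V'$ are multiples of signed circuits.

Given $h\in V'$, decompose it conformally, and replace each signed circuit by a circuit with the same signs. This gives $v\in V$ with $\operatorname{sgn}v=\operatorname{sgn}h$. Since $\langle v,Uy\rangle=0$, we conclude that
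$$h_j(Uy)_j\ge0\ \text{ for all }j\quad\Longrightarrow\quad(Uy)_j=0\ \text{ whenever }h_j\neq0. \tag{5.1}$$

*The sets $\Omega_g$, $g\in\Gamma$, are pairwise disjoint.* Suppose that $x\in C_g(\gamma)$ and $x'\in C_{g'}(\gamma)$ with $h=g-g'\ne0$. Each coordinate of $U(x-x')$ differs from that of $h$ by less than $1$. So the two have the same sign on the support of $h$, contrary to (5.1). As in Section 5.1, it follows that $\Pi\Gamma$ is a lattice in $V$. In particular $\mathbb R^m=V'\oplus U\mathbb R^d$.

*Their closures cover $\mathbb R^m$.* Let the columns of $M$ form a basis of $\Gamma$. By (2.1) and the bijectivity in (2.2), $|\det M_J|=1$ whenever $\det Q_J\ne0$. The covolume of $\Pi\Gamma$ thus satisfies
$$|\det(Q^TM)|=\Big|\sum_J\det Q_J\det M_J\Big|\le\sum_J|\det Q_J| .$$
The right side is the volume of the zonotope $\Pi([0,1]^m)$; see [15]. So the packing by translates of this zonotope is a tiling. By Lemma 2.1, every regular phase lies in exactly one $\Omega_g$.

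*The centres fit together continuously.* Define $F=\lambda_g$ on $\Omega_g$ for $g\in\Gamma$. The family $(\Omega_g)$ is locally finite, and $F$ is bounded on bounded sets. So it suffices to show that $F$ has only one limit value at each phase $\gamma$.

Let $\gamma^l\in\Omega_g$ and $\tilde\gamma^l\in\Omega_{\tilde g}$ tend to $\gamma$ as $l\to\infty$, with $F(\gamma^l)\to x$ and $F(\tilde\gamma^l)\to\tilde x$. The vectors
$$a^l=UF(\gamma^l)+\gamma^l-g,\qquad \tilde a^l=UF(\tilde\gamma^l)+\tilde\gamma^l-\tilde g$$
lie in $(0,1)^m$ and converge to some $a,\tilde a\in[0,1]^m$. With $y=x-\tilde x$ and $h=g-\tilde g$, we have
$$Uy=h+a-\tilde a .$$
Hence $h_j(Uy)_j\ge0$ for all $j$.

By (5.1), each $j$ with $(Uy)_j\neq0$ has $h_j=0$, and so $(Uy)_j=a_j-\tilde a_j$. The cotangent is decreasing, so for these $j$ and large $l$,
$$(\cot\pi a^l_j-\cot\pi\tilde a^l_j)\,(Uy)_j<0 .$$
By (2.3), the sum of these expressions over all $j$ is zero. Therefore $Uy=0$ and $x=\tilde x$. Thus $F$ extends continuously to $\mathbb R^m$.

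*Conclusion.* Let $P:\mathbb R^m\to\mathbb R^d$ be the linear map with kernel $V'$ and $PU=\mathrm{id}$. By (2.4), the function $H=F+P$ is invariant under $\Gamma$ and under $U\mathbb R^d$. It is therefore a continuous function on the torus $\mathbb R^m/(\Gamma+U\mathbb R^d)$.

At the phase $\gamma_0$, each coset $n+\Gamma$ contains the index of exactly one non-empty cell. Its centre is
$$F(\gamma_0-n)=Pn+\big(H(\gamma_0-n)-P\gamma_0\big).$$
Since $\mathbb Z^m=\Gamma\oplus\mathbb Z^I$ for any basis $I$, the map $P$ identifies $\mathbb Z^m/\Gamma$ with a lattice in $\mathbb R^d$. The term in parentheses is an almost periodic function on this lattice, which proves (i). $\square$

## 6. Applications and extensions

It remains to compute $\Gamma$ in examples.

**Lemma 6.1.** *Suppose that each $u_j$ is one of four coplanar, pairwise non-parallel vectors of the family. Then $\Gamma=\mathbb Z^m$.*

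*Proof.* Consider one such quadruple. Replacing a vector by its negative only changes the sign of one coordinate in $\Gamma$. So we may assume that the four vectors are $u_1,\dots,u_4$, lying in an open half-plane and ordered by angle. Then
$$\mathbf e_1-\mathbf e_2+\mathbf e_3,\qquad \mathbf e_1-\mathbf e_2+\mathbf e_4,\qquad \mathbf e_1-\mathbf e_3+\mathbf e_4,\qquad \mathbf e_2-\mathbf e_3+\mathbf e_4$$
are signed circuits. Consecutive differences give $\mathbf e_3-\mathbf e_4$, $\mathbf e_2-\mathbf e_3$ and $\mathbf e_1-\mathbf e_2$, up to sign. The first circuit then gives $\mathbf e_3$. Hence $\mathbf e_1,\dots,\mathbf e_4\in\Gamma$. $\square$

**Corollary 6.2.** *For every $d\ge2$ there is a Fourier quasicrystal with unit masses in $\mathbb R^d$ which has no non-empty proper almost periodic subset and is not uniformly discrete. In particular, it is indecomposable, and it is not a finite union of almost periodic perturbations of lattices.*

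*Proof.* Take $d-1$ planes through the origin which together span $\mathbb R^d$, and four pairwise non-parallel vectors in each. Multiplying the vectors by positive numbers does not change the signed circuits, and for almost all multipliers it makes the vectors rationally independent. Choose a regular phase. By Lemma 6.1, $\Gamma=\mathbb Z^m$ has rank greater than $m-d$. Now apply Theorems 3.3, 4.4 and 5.1. $\square$

**Example 6.3.** Let $u_j=(\cos\frac{j\pi}4,\sin\frac{j\pi}4)$ for $j=0,1,2,3$, and let $\gamma_0=\frac12\mathbf 1$. The centres are exactly the critical points of (1.1) with $T\ne0$.

The vectors are rationally independent, because a primitive eighth root of unity has degree four over $\mathbb Q$. The circuits are given by
$$u_0+u_2=\sqrt2\,u_1,\qquad u_1+u_3=\sqrt2\,u_2,\qquad u_1-u_3=\sqrt2\,u_0,\qquad u_2-u_0=\sqrt2\,u_3 .$$
At a point common to three grid lines, $\sqrt2$ times an element of $\mathbb Z+\frac12$ would be an integer. So $\gamma_0$ is regular.

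By Lemma 6.1, $\Lambda(\gamma_0)$ has all the properties listed in Corollary 6.2. Its density is $c(0)=2+2\sqrt2$. Like $T$, it is invariant under rotation by $\pi/4$. Its points correspond to the vertices of an Ammann–Beenker tiling, which is dual to this multigrid [3].

**Remark 6.4.** The following picture is not used in the proofs. For four directions in the plane, the closure of $\theta(V)$ in $\mathbb R^4/\mathbb Z^4$ is an octagon with opposite sides identified, a surface of genus two. Its vertices become a single branch point, at which three centres collide. Lawton's non-crystalline example [10] also comes from a surface of genus two, but one with two double branch points.

Indecomposability is the typical behaviour as soon as there are enough directions.

**Corollary 6.5.** *Let $d\ge2$ and $m\ge d+2$. Suppose that $u_1,\dots,u_m$ are rationally independent and that any $d$ of them span $\mathbb R^d$. Then, for every regular $\gamma$, the Fourier quasicrystal $\Lambda(\gamma)$ contains no non-empty, uniformly discrete, almost periodic subset.*

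*Proof.* Every set of $d+1$ indices is the support of a circuit. Consider signed circuits with supports $\{1,\dots,d+2\}\setminus\{j\}$ for $j=1,2,3$. As $d+2\ge4$, they are linearly independent modulo $2$, hence also over $\mathbb Q$.

Adding signed circuits with supports $\{1,\dots,d,j\}$ for $j>d+2$ gives $\operatorname{rank}\Gamma\ge m-d+1$. Now apply Theorem 5.1. $\square$

This applies, for instance, to the icosahedral multigrid in $\mathbb R^3$, whose six vectors lie along the fivefold axes. Both numerical hypotheses are needed. If $d=1$ or $m=d+1$, then $\Gamma$ has rank $m-d$, and $\Lambda(\gamma)$ is a perturbed lattice.

Rational independence was used only in Lemma 4.1. Theorem 3.3 therefore also produces Fourier quasicrystals from de Bruijn's pentagrids, whose five vectors sum to zero. We do not determine the almost periodic subsets in such rationally dependent cases.
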